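\documentclass[oneside,english]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{fact}[thm]{Fact}
\newtheorem{question}[thm]{Question}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Ch}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\LL}{\mathcal{L}_{\omega_{1}\omega_{1}}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\zfc}{\mathrm{ZFC}}
\newcommand{\ord}{\mathbf{Ord}}
\newcommand{\con}{\subseteq}
\newcommand{\mets}{\mathord{\upharpoonright}}
\newcommand{\Th}{\mathrm{Th}}
\DeclareMathOperator{\dom}{Dom}
\DeclareMathOperator{\rng}{Range}
\DeclareMathOperator{\cf}{cf}
\DeclareMathOperator{\ult}{Ult}
\DeclareMathOperator{\col}{Col}

\begin{document}

\title{A sharp for the Chang model from an extender of length $\kappa^{+\omega+1}$}
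\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the Chang model, the inner model constructed with the logic $\LL$. Mitchell showed that the extender needed for its sharp has length between $\kappa^{+\omega+1}$ and $\kappa^{+\omega_{1}}$, and his indiscernibles work only for a restricted class of formulas. We show that length $\kappa^{+\omega+1}$ suffices, and that it gives generating indiscernibles for all formulas. The proof uses no forcing. We then deduce that a proper class of Woodin cardinals implies that the Chang model satisfies the Axiom of Determinacy.
\end{abstract}

\maketitle

\section{Introduction}

The Chang model $\Ch$ \cite{Chang} is obtained by carrying out G\"odel's construction of $L$ with the logic $\LL$. It is the least inner model of $\mathrm{ZF}$ closed under countable sequences. Several inner models built from extended logics are definable inside it: the cofinality model $C^{*}$ of Kennedy, Magidor and V\"a\"an\"anen \cite{IMEL}, its finite iterates, studied by Ya'ar \cite{Yaar}, and the model $C^{2}(\omega)$ of Magidor and V\"a\"an\"anen \cite{MV}. All of these are sensitive to the universe in which they are built. For instance, Ya'ar showed that the iterates of $C^{*}$ stabilize at a finite stage if there is no inner model with a measurable cardinal, but not in $L^{\mu}$, and Kunen \cite{Kunen} showed that uncountably many measurable cardinals make choice fail in $\Ch$. One would like to know which large cardinal controls all of these models at once, as $0^{\sharp}$ controls $L$. In other words, when does $\Ch$ have a sharp?

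The first sharp for $\Ch$ was obtained by Woodin, using Woodin limits of Woodin cardinals (cf.\ \cite{Mitchell}). From a proper class of such cardinals he also proved that $\Ch\vDash\mathrm{AD}$ and that forcing does not change the theory of $\Ch$ (cf.\ \cite{GS,Larson}). Mitchell \cite{Mitchell}, extending a forcing of Gitik, then obtained a weaker kind of sharp from an extender of length $\kappa^{+\omega_{1}}$, and showed that length $\kappa^{+\omega+1}$ is necessary. He reports that Cummings and Schindler had pointed to the latter length on the basis of Gitik's work. His sharp consists of a class of indiscernibles and a set of terms which generate $\Ch$ from them. Indiscernibility holds only for \emph{restricted} formulas, in which no bound variable occurs inside a term. The first two questions of \cite{Mitchell} ask for the exact strength of the sharp, and whether this restriction can be removed.

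We show that length $\kappa^{+\omega+1}$ is sufficient, and that the restriction can be removed under the same hypothesis. This answers the second question, and answers the first as far as the length of the extender is concerned. We do not identify the least mouse which gives a sharp. In section \ref{sec:sharp} we state the theorem and give a back-and-forth criterion for truth in $\Ch$. In sections \ref{sec:products} and \ref{sec:changing} we show that the extenders in an iterated ultrapower can be exchanged, and new ones inserted, without affecting this truth. In section \ref{sec:long} we construct the indiscernibles. In section \ref{sec:woodin} we obtain determinacy and generic absoluteness for $\Ch$ from a proper class of Woodin cardinals.

\section{\label{sec:sharp}A sharp for $\Ch$}

A cardinal $\kappa$ is \emph{$(\kappa+\omega+1)$-strong} if it is the critical point of an elementary $j:V\to N$ with $V_{\kappa+\omega+1}\con N$. Call a set $X$ of ordinals \emph{spaced} if it is countable and closed, and every member of $X$ which is not a limit point of $X$ has uncountable cofinality. Here ``closed'' includes having a maximum, unless $X$ is empty. Our main result is the following:

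\begin{thm}\label{thm:main}
Let $W$ be an inner model of $\zfc$ which contains all the reals, and in which some $\kappa$ is $(\kappa+\omega+1)$-strong. Then there are a closed unbounded class $I$ and a set-indexed family $T$ of total functions $t:\ord^{n}\to\ord$, $n<\omega$, such that:
\begin{enumerate}
\item\label{enu:gen} Every ordinal is $t(\nu_{1},\dots,\nu_{n})$ for some $t\in T$ and $\nu_{1},\dots,\nu_{n}\in I$. Every element of $\Ch$ is $\LL$-definable in $(\Ch,\in,t)_{t\in T}$ from countably many members of $I$.
\item\label{enu:ind} Spaced subsets of $I$ of the same order type, listed increasingly, satisfy the same $\LL$-formulas in $(\Ch,\in,t)_{t\in T}$. The members of $I$ which are not limit points of $I$ have cofinality $\omega_{1}$.
\item\label{enu:outer} If $V'\supseteq V$ is a model of $\zfc$ with the same ordinals and reals, then (\ref{enu:gen}) and (\ref{enu:ind}) hold in $V'$ for the same $I$ and $T$. The formulas true of spaced subsets of $I$ of a given order type are the same in $V'$ and in $V$.
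\item\label{enu:inner} Some level $\Ch_{\alpha}=\Ch_{\alpha}^{W}$ is an elementary submodel of both $\Ch$ and $\Ch^{W}$. So these two models have the same sets of reals and the same theory with real parameters.
\end{enumerate}
\end{thm}

In particular the theorem applies if $V$ itself has such a cardinal. It should be compared with the following:

\begin{fact}[{Mitchell \cite[theorem 1.5]{Mitchell}}]\label{fact:mitchell}
If there is a model $L(\RR)[\mathcal{E}]$ with an extender of length $\kappa^{+\omega_{1}}$, where $\kappa$ is its critical point, then $\Ch$ has a sharp for restricted formulas. If $\Ch$ has such a sharp, then there is a mouse over the reals whose final extender has length $\kappa^{+\omega+1}$, and this length has uncountable cofinality in $V$. In both cases the length is computed in the model.
\end{fact}

\begin{rem}
\begin{enumerate}
\item Mitchell requires indiscernibility for what he calls suitable subsets of $I$. By the second part of (\ref{enu:ind}), these are spaced. The definitions in (\ref{enu:gen}) serve as his terms, and by (\ref{enu:ind}) they may be applied to bound variables.
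\item Suppose $L(\RR)[\mathcal{E}]$ has an extender of length $\kappa^{+\omega+1}$. Adding a Cohen subset $G$ of $\omega_{1}$ does not change $\Ch$, and in $V[G]$ the theorem applies to $W=L(\RR)[\mathcal{E}][G]$. By fact \ref{fact:mitchell}, no shorter length suffices.
\end{enumerate}
\end{rem}

The idea of the proof, as in \cite{Mitchell}, is to iterate a small model through the ordinals, and to describe a countable set of ordinals by countably many stages of the iteration together with the gaps between them. We also use an idea from Gitik's short extender forcing \cite{Gitik}: along an $\omega$-sequence of extenders it is enough to match types of finite depth, provided the depths tend to infinity. What is new is that we define these types by truth in $\Ch$ itself. A counting argument then takes the place of the forcing.

To handle the functions in $T$ we need a predicate. Fix a class $R\con\ord^{<\omega}$ with a provably $\Delta_{1}$ definition from a parameter $A$. The reader may take $R=\varnothing$ until the end of section \ref{sec:long}. We use $\LL$ with set variables and ordinal variables. The relations $\in$ and $=$ apply to both sorts, and $R$ applies only to ordinal variables. Formulas are coded by hereditarily countable sets. Let $\Ch_{\alpha}^{R}$ consist of the sets which, for some $\beta<\alpha$, are $\LL$-definable over $\Ch_{\beta}^{R}$ from countably many parameters. The ordinal variables range there over $\beta=\ord\cap\Ch_{\beta}^{R}$. The union $\Ch^{R}$ is an inner model of $\mathrm{ZF}$ closed under countable sequences, and $\Ch^{\varnothing}=\Ch$.

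A \emph{name of rank $\beta$} is a triple $(\beta,\varphi,\vec{p})$, where $\vec{p}$ assigns names of rank $<\beta$, or ordinals $<\beta$, to all free variables of $\varphi$ except one. It denotes the corresponding subset of $\Ch_{\beta}^{R}$. A \emph{statement of rank $\alpha$} is a triple $\Phi=(\alpha,\varphi,\vec{p})$ of the same kind in which all free variables are assigned. It is \emph{true} if $\Ch_{\alpha}^{R}\vDash\varphi(\vec{p})$. The \emph{labels} of a name or statement are the ranks and ordinal parameters occurring in it, hereditarily. There are countably many of them. An increasing map $h$ defined on the labels of $\Phi$ gives a statement $h\Phi$ by relabelling.

An \emph{$R$-map} is an increasing partial map $h$ on the ordinals such that $R(\vec{\xi})\Leftrightarrow R(h\vec{\xi})$ for all $\vec{\xi}$ from its domain. It is \emph{correct} if $\Phi$ and $h\Phi$ have the same truth value whenever $h\Phi$ is defined. Correct maps are closed under restriction, inverse and composition, and a map is correct iff its countable restrictions are. Truth of statements, and hence correctness, is absolute to transitive models of enough set theory which contain $A$ and are closed under countable sequences.

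\begin{lem}\label{lem:bf}
Let $\HH$ be a uniformly definable family of $R$-maps. Suppose that for all $h\in\HH$ and $\alpha\in\dom(h)$:
\begin{enumerate}
\item[(a)] For every countable $S\con\alpha$ there is $h'\in\HH$ such that $\dom(h)\cup S\con\dom(h')$ and $h'\circ h^{-1}$ is correct.
\item[(b)] There is a correct $g$ with domain $\rng(h)$ such that for every countable $S\con g(h(\alpha))$, some $h'\in\HH$ extends $g\circ h$ and has $S\con\rng(h')$.
\end{enumerate}
Then every member of $\HH$ is correct.
\end{lem}

\begin{proof}
We show that $\Phi=(\alpha,\varphi,\vec{p})$ and $h\Phi$ have the same truth value, for all $h\in\HH$ at once, by induction on $\alpha$ and then on $\varphi$. Negations, conjunctions and instances of $R$ are immediate.

Consider $\sigma=\tau$ or $\sigma\in\tau$. An ordinal parameter $\gamma$ is treated here as the name of rank $\gamma$ given by ``$x$ is an ordinal''. Let $\beta<\alpha$ be the larger of the two ranks. Let $\psi_{\sigma}(x)$ be the formula of $\sigma$ if $\sigma$ has rank $\beta$, and $x\in\sigma$ otherwise, and define $\psi_{\tau}$ likewise. The two atomic statements are equivalent to the statements of rank $\beta$ given by
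\[
\forall x(\psi_{\sigma}(x)\leftrightarrow\psi_{\tau}(x))\quad\text{and}\quad\exists y(\psi_{\tau}(y)\land\forall x(x\in y\leftrightarrow\psi_{\sigma}(x))).
\]
This reduction commutes with $h$, so the induction hypothesis applies.

Finally let $\varphi$ be $\exists\vec{x}\,\psi$. If $\Phi$ is true, choose names for witnesses and apply (a) to the set of their labels. By induction $h'\Phi$ is true, hence so is $h\Phi$. If $h\Phi$ is true, take $g$ as in (b). Then $gh\Phi$ is true. Choose names for witnesses to it, and take $h'$ for the set of their labels. By induction, the preimages of these names under $h'$ witness $\Phi$.
\end{proof}

\section{\label{sec:products}Products of extenders}

Suppose $j:V\to N$ has critical point $\kappa$, $N$ is closed under $\kappa$-sequences, and every element of $N$ is $j(f)(a)$ for some $f:V_{\kappa}\to V$ and $a\in j(V_{\kappa})$. We call the extender $F=j\mets V_{\kappa+1}$ a \emph{block at $\kappa$}. It determines $j_{F}=j$ and $N_{F}=N$. Set
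\[
D_{F}=j(V_{\kappa}),\qquad F_{a}=\{X\con V_{\kappa}\mid a\in j(X)\}\quad(a\in D_{F}).
\]
Closure of $N_{F}$ under $\kappa$-sequences is equivalent to that of $D_{F}$. So $F$ is still a block in any inner model of $\zfc$ which contains it and is closed under $\kappa$-sequences.

A \emph{word at $\kappa$} is a sequence $w=\langle F^{\xi}\mid\xi<\beta\rangle$ of blocks at $\kappa$, where $\beta<\omega_{2}$. We write concatenation as juxtaposition, and reindex words freely. A \emph{pointing} $c$ of $w$, or a \emph{pointed word}, is $w$ together with points $a_{\xi}\in D_{F^{\xi}}$. Its \emph{ultrafilter at $\xi$} is $F_{a_{\xi}}^{\xi}$. For finite $u\con\beta$ we put on $V_{\kappa}^{u}$ the Fubini product of these ultrafilters, with the least coordinate quantified outermost. Let $i_{w}:V\to\ult(V,w)$ be the direct limit of the resulting ultrapowers, over all $u$ and all pointings; two pointings are compared by pairing their points. Let $[f]_{c}$ be the element represented by $f:V_{\kappa}^{u}\to V$ and $c$. We say that it is \emph{supported on} any set of coordinates which includes $u$. \L o\'s's theorem holds as usual. If $w$ is a subword of $w'$, the \emph{natural map} $\ult(V,w)\to\ult(V,w')$ sends each element to the one with the same representation.

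A \emph{refinement} of $c$ replaces every $a_{\xi}$ by a pair $(a_{\xi},b_{\xi})\in D_{F^{\xi}}$. We identify $f$ with its composition with the first projections, so that $[f]_{c}$ is unchanged by refinement. As each $D_{F}$ is closed under countable sequences, any countably many elements of $\ult(V,w)$ are represented using a single refinement of $c$. Given countably many measure one sets, we can pick a point in all of them by recursion along their coordinates. Hence $\ult(V,w)$ is well-founded, and we take it to be transitive. From now on representing functions are ordinal valued.

\begin{lem}\label{lem:fubini}
Let $c$ be a pointed word at $\kappa$. If $e$ is a pointed word at $\kappa$, then
\begin{equation}\label{eq:assoc}
[f]_{ce}=\bigl[x\mapsto[f(x,\cdot)]_{e}\bigr]_{c}.
\end{equation}
If $e$ is a pointed word at some $\kappa'$ with $c\in V_{\kappa'}$, then
\begin{equation}\label{eq:comm}
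\bigl[x\mapsto[f(x,\cdot)]_{e}\bigr]_{c}=\bigl[y\mapsto[f(\cdot,y)]_{c}\bigr]_{e}.
\end{equation}
\end{lem}

\begin{proof}
Let $f$ and the pointings vary. In each equation the values of the two sides are ordered in the same way, namely by the Fubini products. In (\ref{eq:comm}) this uses that the two measure quantifiers commute, by $\kappa'$-completeness. So it suffices to see that each side takes every ordinal as a value.

Given $[g]_{c}$, represent each $g(x)$ in the ultrapower by the second word. There are at most $\aleph_{1}$ possible supports, so we may assume the support does not depend on $x$. At each of its coordinates, the sequence of the $\kappa$ many points used is a single point of the block, from which each of them can be recovered. Thus $g(x)=[f(x,\cdot)]_{e}$ almost everywhere, for one $f$ and one pointing $e$. For the right side of (\ref{eq:comm}), represent each $g(y)$ in the ultrapower by the first word. Here both the support and the points are constant almost everywhere, by $\kappa'$-completeness.
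\end{proof}

In particular $i_{vw}=i_{v}\circ i_{w}$ on the ordinals. Note that if $d\in D_{F}$ is a word, then $D_{F}$ contains its pointings and $N_{F}$ computes the ordinals they represent correctly. The next lemma is a form of Kunen's lemma \cite{Kunen} that an ordinal is moved by measures on only finitely many cardinals.

\begin{lem}\label{lem:kunen}
If $F$ is a block at $\kappa$ and $d\in D_{F}$ is a word at $\kappa$, then $i_{d}\circ j_{F}=j_{F}$ on the ordinals.
\end{lem}

\begin{proof}
Suppose $i_{d}$ moves $j_{F}(\alpha)$. This holds in $N_{F}$, so for every $\gamma<\kappa$, $F_{d}$-almost every $x\in V_{\kappa}$ is a word at a cardinal above $\gamma$ such that $i_{x}$ moves $\alpha$. Choose such words $x_{n}$ at $\lambda_{n}$, for $n<\omega$, with $x_{n}\in V_{\lambda_{n+1}}$, and write $i_{n}=i_{x_{n}}$. Let $\beta$ be the least ordinal moved by infinitely many $i_{n}$, and fix $m$ with $i_{m}(\beta)>\beta$. For $n>m$ and a pointing $c$ of $x_{m}$, \L o\'s's theorem and (\ref{eq:comm}) give
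\[
i_{m}(i_{n})([g]_{c})=[i_{n}\circ g]_{c}=i_{n}([g]_{c}).
\]
So infinitely many of the maps $i_{m}(i_{n})$ move $\beta$. By elementarity the least ordinal with this property is $i_{m}(\beta)$, a contradiction.
\end{proof}

We need to apply this at infinitely many places at once.

\begin{lem}\label{lem:small}
Let $w=\langle F^{\xi}\mid\xi<\beta\rangle$ be a word and $Z\con\beta$. Obtain $w'$ by inserting a word $d_{\xi}\in D_{F^{\xi}}$ immediately before each $\xi\in Z$. Then the natural map fixes every ordinal supported on $\beta\smallsetminus Z$.
\end{lem}

\begin{proof}
Let $d_{\xi}$ be empty for $\xi\notin Z$. For $\zeta\leq\eta\leq\beta$, let $i_{\zeta\eta}$ and $i'_{\zeta\eta}$ be the actions on the ordinals of the concatenations of the $F^{\xi}$ and of the $d_{\xi}F^{\xi}$, over $\zeta\leq\xi<\eta$. We show $i_{\zeta\eta}=i'_{\zeta\eta}$ by induction on $\eta$. The successor step is lemma \ref{lem:kunen}.

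Let $\eta$ be a limit, and let $\alpha$ be least such that $i_{\zeta\eta}(\alpha)\neq i'_{\zeta\eta}(\alpha)$ for some $\zeta<\eta$. An ordinal below $i_{\zeta\eta}(\alpha)$ is represented by a function $g$ into $\alpha$ with support in $[\zeta,\xi)$, for some $\xi<\eta$. By (\ref{eq:assoc}) it is represented in the ultrapower by $w\mets[\zeta,\xi)$ by $i_{\xi\eta}\circ g$, which equals $i'_{\xi\eta}\circ g$ by minimality of $\alpha$. So it is below
\[
i_{\zeta\xi}(i'_{\xi\eta}(\alpha))=i'_{\zeta\xi}(i'_{\xi\eta}(\alpha))=i'_{\zeta\eta}(\alpha).
\]
Hence $i_{\zeta\eta}(\alpha)\leq i'_{\zeta\eta}(\alpha)$. The reverse inequality is symmetric, a contradiction.

By (\ref{eq:assoc}), $[f]_{c}$ is computed from $f$, the pointed blocks on its finite support, and the maps $i_{\zeta\eta}$ for the intervals into which the support cuts $\beta$. If the support avoids $Z$, these data are the same in $w'$.
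\end{proof}

\section{\label{sec:changing}Changing the extenders}

In this section $\kappa$ is $(\kappa+\omega+1)$-strong, $A\in V_{\kappa}$, and words are at $\kappa$. For $1\leq n\leq\omega$ let $P_{n}=H(\beth_{n}(\kappa)^{+})$. If $j:V\to N$ witnesses the strength of $\kappa$ then $P_{\omega}\con j(V_{\kappa})$, since the elements of $P_{\omega}$ are coded in $V_{\kappa+\omega+1}$. Also $P_{\omega}$ is closed under $\kappa$-sequences. So by collapsing $\{j(f)(a)\mid f:V_{\kappa}\to V,\ a\in P_{\omega}\}$ we get a block $E$ with
\[
P_{\omega}\con D_{E}.
\]
We fix $E$. Our goal is to insert whole iterations of $E$ into a word. Lemma \ref{lem:small} does not apply to these, so we will first replace them by small words which $\Ch^{R}$ cannot tell apart from them.

Let $c,c'$ be pointed words of the same length, with the same ultrafilter at every coordinate. By \L o\'s's theorem and the absoluteness of $R$,
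\[
h_{c,c'}:[f]_{c}\mapsto[f]_{c'}
\]
is an $R$-map. Write $c\approx_{0}c'$ if it is correct. Write $c\approx_{k+1}c'$ if every refinement of either one is $\approx_{k}$ to some refinement of the other. These are equivalence relations, and $\approx_{k+1}$ implies $\approx_{k}$.

A word is \emph{internal} if it has the form $dF$, where $F$ is a block and $d\in D_{F}$ is a possibly empty word. A word is \emph{tame} if each of its pointings is $\approx_{0}$ to a pointed internal word. Suppose a pointed internal word $c$ consists of the pointed word $d$ followed by $(F,a)$. Then (\ref{eq:assoc}) gives
\begin{equation}\label{eq:internal}
[f]_{c}=[x\mapsto j_{F}(f)(x,a)]_{d},
\end{equation}
and the right side is computed in $N_{F}$, which is closed under countable sequences.

\begin{lem}\label{lem:cong}
\begin{enumerate}
\item If $c\approx_{k}c'$ then $ce\approx_{k}c'e$.
\item If $e\approx_{k}e'$ and $c$ is a pointing of a tame word, then $ce\approx_{k}ce'$.
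\end{enumerate}
\end{lem}

\begin{proof}
By induction on $k$ it suffices to treat $k=0$.

1. By (\ref{eq:assoc}), $h_{ce,c'e}$ is a restriction of $h_{c,c'}$.

2. By the first part we may assume $c$ is internal, as in (\ref{eq:internal}). Let $j=j_{F}$. Using (\ref{eq:assoc}) and (\ref{eq:internal}), and then (\ref{eq:comm}) inside $N_{F}$, we get
\[
[f]_{ce}=\bigl[x\mapsto[j(f)(x,a,\cdot)]_{j(e)}\bigr]_{d}=\bigl[y\mapsto[j(f)(\cdot,a,y)]_{d}\bigr]_{j(e)},
\]
where the last two expressions are computed in $N_{F}$. The same holds for $e'$, with the same function of $y$. So $h_{ce,ce'}$ is a restriction of the map $h_{j(e),j(e')}$ of $N_{F}$. That map is correct in $N_{F}$ by elementarity, hence in $V$.
\end{proof}

\begin{lem}\label{lem:limit}
Let $c=c_{0}c_{1}\cdots$ and $c'=c'_{0}c'_{1}\cdots$, where the $c_{n}$ and $c'_{n}$, $n<\omega$, are pointings of tame words. Suppose $c_{n}\approx_{k_{n}}c'_{n}$, $k_{n}\geq k$ for all $n$, and $k_{n}\to\infty$. Then $c\approx_{k}c'$.
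\end{lem}

\begin{proof}
Refinements can be matched piece by piece, so it suffices to treat $k=0$. We apply lemma \ref{lem:bf} to the family $\HH$ of the maps $h_{c,c'}$ for all such pairs. Given a pair, choose $m$ such that $k_{n}\geq1$ for $n\geq m$, and set
\[
c''=c_{0}\cdots c_{m-1}c'_{m}c'_{m+1}\cdots.
\]
By finitely many applications of lemma \ref{lem:cong}, $g=h_{c',c''}$ is correct. Now let $S$ be any countable set of ordinals. Refine either one of $c,c''$ so that it represents all members of $S$. Match this by a refinement of the other which is identical on the first $m$ pieces, and $\approx_{k_{n}-1}$ on the $n$th piece for $n\geq m$. We get a member of $\HH$ extending $h_{c,c''}=g\circ h_{c,c'}$, with $S$ in its domain or in its range, as we wish. This gives both (a) and (b).
\end{proof}

Next we produce small words. For $1\leq n<\omega$, an \emph{$n$-hull} is an $X\prec V_{\Theta}$, for a large $\Theta$, which is closed under $\kappa$-sequences, has size $\beth_{n}(\kappa)$, and includes $\beth_{n}(\kappa)+1$. Let $\bar{z}$ be the image of $z\in X$ under the transitive collapse. Then $\bar{z}\in P_{n}$, and $\bar{z}=z$ if $z\in P_{n}$. Note that $V_{\kappa+1}\con X$. If $F\in X$ is a block, then $\bar{F}$ is the block obtained by collapsing $\{j_{F}(f)(a)\mid f:V_{\kappa}\to V,\ a\in X\cap D_{F}\}$, and
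\begin{equation}\label{eq:hull}
D_{\bar{F}}=\{\bar{a}\mid a\in X\cap D_{F}\},\qquad\bar{F}_{\bar{a}}=F_{a}.
\end{equation}

\begin{lem}\label{lem:count}
Every pointed internal word is $\approx_{k}$ to a pointed internal word in $P_{k+1}$.
\end{lem}

\begin{proof}
Let $c$ be as in (\ref{eq:internal}). A statement with labels $[f_{n}]_{c}$, $n<\omega$, is a relabelling of a hereditarily countable statement $\Psi$. By (\ref{eq:internal}), its truth is expressed in $N_{F}$ by a fixed formula about $j_{F}(\langle f_{n}\mid n<\omega\rangle,\Psi,A)$ and $(d,a)$. So by \L o\'s's theorem, the $\approx_{0}$-class of $c$ is determined by $F_{(d,a)}$ together with the ultrafilters at the coordinates of $c$.

Fix an internal word $w$. We have just seen that its pointings fall into at most $\beth_{2}(\kappa)$ classes under $\approx_{0}$. The $\approx_{l+1}$-class of a pointing is determined by the set of $\approx_{l}$-classes of its refinements. So there are at most $\beth_{l+2}(\kappa)$ classes under $\approx_{l}$.

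Take a $(k+1)$-hull $X$ containing the given pointing of $w$ and the restrictions of $\approx_{0},\dots,\approx_{k}$ to the pointings of $w$. Then $\bar{w}$ is internal, and its pointings are exactly the $\bar{c}$ for pointings $c\in X$ of $w$. We show by induction on $l\leq k$ that $\bar{c}\approx_{l}c$ for all such $c$. For $l=0$ use the first paragraph and (\ref{eq:hull}). Assume it for $l<k$. A refinement of $\bar{c}$ is $\bar{e}$ for a refinement $e\in X$ of $c$, and $e$ matches it. Conversely let $e$ be any refinement of $c$. There are at most $\beth_{k+1}(\kappa)$ classes under $\approx_{l}$, so $c$ has a refinement $e'\in X$ with $e'\approx_{l}e$. The collapse of $e'$ matches $e$.
\end{proof}

A \emph{letter} is an internal word whose last block is $E$. A \emph{phrase} is the concatenation of a sequence of letters whose length is a countable successor ordinal. The next proposition is where the strength of $E$ is needed.

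\begin{prop}\label{prop:approx}
Every pointed phrase is $\approx_{k}$ to a pointed internal word in $P_{k+1}$. In particular, phrases are tame.
\end{prop}

\begin{proof}
We use induction on the number $\beta+1$ of letters, for all $k$ at once. Write the pointed phrase as $ec$, where $c$ is the last letter. It suffices to find a pointed word $e'\in P_{\omega}$ with $e'\approx_{k}e$. Indeed, then $e'c\approx_{k}ec$, and $e'c$ is internal because $P_{\omega}\con D_{E}$, so lemma \ref{lem:count} applies.

If $\beta=0$ then $e$ is empty, and if $\beta$ is a successor then $e'$ is given by the induction hypothesis. If $\beta$ is a limit, split $e=e_{0}e_{1}\cdots$ into phrases with fewer letters. These are tame, and there are internal $e'_{n}\in P_{k+n+1}$ with $e'_{n}\approx_{k+n}e_{n}$. Then $e'=e'_{0}e'_{1}\cdots$ is in $P_{\omega}$, and $e'\approx_{k}e$ by lemma \ref{lem:limit}.
\end{proof}

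\begin{lem}\label{lem:simul}
Let $\beta<\omega_{1}$, and for $\zeta\leq\beta$ let $c_{\zeta}\approx_{k_{\zeta}}c'_{\zeta}$ be pointed phrases. Suppose $\zeta\mapsto k_{\zeta}$ is finite-to-one, and $c_{\zeta}=c'_{\zeta}$ for limit $\zeta$. Then the two concatenations are $\approx_{k}$, where $k=\min_{\zeta}k_{\zeta}$.
\end{lem}

\begin{proof}
We use induction on $\beta$. The successor step follows from lemma \ref{lem:cong}, as phrases are tame. If $\beta$ is a limit, split $[0,\beta)$ into $\omega$ consecutive intervals, each with a last element. The induction hypothesis applies to each interval, and the minima of the $k_{\zeta}$ on these intervals tend to infinity. So the concatenations over $\zeta<\beta$ are $\approx_{k}$ by lemma \ref{lem:limit}. Now append $c_{\beta}=c'_{\beta}$, using lemma \ref{lem:cong}.
\end{proof}

\begin{prop}\label{prop:insert}
Let $w$ be a phrase with letters $\langle w_{\zeta}\mid\zeta\leq\beta\rangle$, let $Z$ be a set of successor ordinals $\leq\beta$, and let $\langle n_{\zeta}\mid\zeta\in Z\rangle$ be a finite-to-one sequence of positive integers. For $\zeta\in Z$ suppose $w_{\zeta}=p_{\zeta}q_{\zeta}$, where $p_{\zeta}$ is empty or internal, and $q_{\zeta}$ begins with a block $F$ such that $P_{n_{\zeta}}\con D_{F}$. Obtain $w'$ by inserting a phrase between $p_{\zeta}$ and $q_{\zeta}$ for every $\zeta\in Z$. Then the natural map is correct on the ordinals supported away from the first coordinates of the $q_{\zeta}$.
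\end{prop}

\begin{proof}
Countably many such ordinals have the form $[f]_{c}$ for a single pointing $c$ of $w$. Extend $c$ to a pointing $c'$ of $w'$, and let $e_{\zeta}$ be the inserted pointed phrases. By proposition \ref{prop:approx} choose $e'_{\zeta}\in P_{n_{\zeta}}$ with $e'_{\zeta}\approx_{n_{\zeta}-1}e_{\zeta}$. Let $c''$ result from inserting the $e'_{\zeta}$ into $c$ instead. With the points given by $c$, both $p_{\zeta}e_{\zeta}q_{\zeta}$ and $p_{\zeta}e'_{\zeta}q_{\zeta}$ are pointed phrases, and they are $\approx_{n_{\zeta}-1}$ by lemma \ref{lem:cong}. The letters outside $Z$ are unchanged. So $c''\approx_{0}c'$ by lemma \ref{lem:simul}. Finally, $[f]_{c''}=[f]_{c}$ by lemma \ref{lem:small}.
\end{proof}

We also need words which have room for insertions arbitrarily close to their end. Let $d^{0}$ be the empty word. For $1\leq n<\omega$ fix a word $d^{n}=\langle F^{n,\rho}\mid\rho<\omega_{1}\rangle\in P_{n+1}$ such that
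\begin{equation}\label{eq:filler}
P_{n}\cup\{d^{n}\mets\rho\}\con D_{F^{n,\rho}}\quad\text{for all }\rho<\omega_{1}.
\end{equation}
To get $F^{n,\rho}$, collapse $E$ in an $(n+1)$-hull containing $P_{n}$ and $d^{n}\mets\rho$. Both of these belong to $P_{n+1}\con D_{E}$, so (\ref{eq:hull}) gives (\ref{eq:filler}). Note that $d^{n}E$ is a letter, and each $d^{n}\mets(\rho+1)$ is internal.

\section{\label{sec:long}Iterating through the ordinals}

Let $\zfc^{*}$ be a finite part of $\zfc$ which suffices for the results above, for the absoluteness of truth of statements, and for the instances of \L o\'s's theorem used below. It depends on the formula defining $R$ but not on $A$, and only one such formula will be needed.

Let $M$ be a transitive set model of $\zfc^{*}$, closed under countable sequences, with $A\in V_{\kappa}^{M}$. Suppose that in $M$ the objects $\kappa$, $E$ and $\vec{d}=\langle d^{n}\mid n<\omega\rangle$ are as in section \ref{sec:changing}. Write an ordinal $\eta$ as $\omega\cdot\xi+n(\eta)$ with $n(\eta)<\omega$, and set
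\[
l_{\eta}=d^{n(\eta)}E.
\]
For any ordinal $\theta$ let $w_{\theta}$ be the concatenation of $\langle l_{\eta}\mid\eta<\theta\rangle$. Its coordinates are pairs $(\eta,\rho)$, where $\rho$ is a position in $l_{\eta}$. Although $w_{\theta}$ may be long, we can form $M_{\theta}=\ult(M,w_{\theta})$ as before, using functions in $M$. It is well-founded, since a descending sequence would involve only a countable subword, and after reindexing would belong to $M$. Let $\kappa_{\theta}$ be the image of $\kappa$ in $M_{\theta}$.

Let $\eta<\theta$, and consider the ordinal of $M_{\theta}$ represented by the identity at the coordinate $(\eta,0)$, with the point $\kappa$. A function representing a smaller ordinal is almost everywhere independent of the later coordinates, by $\kappa$-completeness. It is then almost everywhere independent of $(\eta,0)$ too, since $\kappa$ is the critical point. So the smaller ordinals are exactly those represented by functions into $\kappa$ supported on $w_{\eta}$. Hence this ordinal is $\kappa_{\eta}$, and the natural map $M_{\eta}\to M_{\theta}$ is the identity below $\kappa_{\eta}$. It follows that $\eta\mapsto\kappa_{\eta}$ is increasing and continuous.

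Fix $\theta$ of uncountable cofinality. Let $B\con\theta+1$ be countable and closed, with $0,\theta\in B$. A \emph{gap} of $B$ is a maximal nonempty interval $[\gamma,\delta)\con\theta$ disjoint from $B$. Its \emph{head} is $\delta\in B$ and its \emph{degree} is $n(\gamma)$. The degree is positive, since $\gamma$ is a successor. We call $B$ a \emph{frame} for $\theta$ if all heads have uncountable cofinality and each degree occurs finitely often. For frames, write $B\leq B'$ if $B\con B'$ and each gap of $B$ has the same degree as the gap of $B'$ with the same head.

Every countable $S\con\theta+1$ is included in a frame, which can be taken $\geq$ any given frame $B$. To see this, take a countable elementary submodel $Y$ of a large $V_{\Theta}$ containing $S$, $B$ and $\theta$, and start with the closure of $Y\cap(\theta+1)$. Its heads have uncountable cofinality. We can then give each gap $[\gamma,\delta)$ any degree $n\geq1$ we like, by adding the interval $[\gamma,\gamma+\omega+n)$.

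For a frame $B$, let $w_{B}$ consist of the letters $l_{\eta}$ for $\eta\in B$, with each gap of degree $n$ replaced by a copy of $d^{n}$, its \emph{filler}. If $\delta$ is the head then $l_{\delta}=E$, so the filler followed by $l_{\delta}$ is a letter. Thus $w_{B}$ is a phrase with letters indexed by $B$, in which the heads have successor positions. After reindexing it belongs to $M$. If an ordinal of $M_{\theta+1}$ is supported on the letters $l_{\eta}$, $\eta\in B$, let $h_{B}$ send it to the ordinal of $\ult(M,w_{B})$ with the same representation. By \L o\'s's theorem $h_{B}$ is an $R$-map, and its values lie in $M$.

\begin{prop}\label{prop:frames}
$h_{B}$ is correct for every frame $B$.
\end{prop}

\begin{proof}
We apply lemma \ref{lem:bf} to the family $\HH$ of all maps $g\circ h_{B}$, where $B$ is a frame for $\theta$ and $g$ is a correct map on a subset of $\rng(h_{B})$. The results of the last two sections will be used inside $M$, which computes correctness as $V$ does. Let $h=g\circ h_{B}$ and $\alpha\in\dom(h)$.

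(a) Given a countable $S\con\alpha$, choose $B'\geq B$ with $S\con\dom(h_{B'})$. Consider a gap $[\gamma,\delta)$ of $B$. The set $B'\cap[\gamma,\delta)$ is empty or has a maximum, and the gap of $B'$ with head $\delta$ has the same filler. So $w_{B'}$ is obtained from $w_{B}$ by inserting phrases immediately before some of the fillers. The ordinals in $\rng(h_{B})$ are supported away from the fillers. By (\ref{eq:filler}) and proposition \ref{prop:insert}, with all $p_{\zeta}$ empty, $h_{B'}\circ h_{B}^{-1}$ is correct. Hence $h'=h_{B'}$ is as required.

(b) We use the correct map $g^{-1}$. Since $g^{-1}\circ h\con h_{B}$, it suffices to extend $h_{B}$ to a member of $\HH$ whose range includes a given countable set $S$ of ordinals of $M$. Represent the members of $S$ in $\ult(M,w_{B})$. Split each filler as $d^{n}=pq$, where $p$ has countable successor length and contains all coordinates of this filler used by $S$. Form $B'\geq B$ by adding $[\gamma,\gamma+\omega+n)$ in each gap $[\gamma,\delta)$ of degree $n$. Where $w_{B}$ has the filler $pq$, the word $w_{B'}$ has
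\[
\underbrace{p\,q\,E}_{l_{\gamma}}\;v\;\underbrace{p\,q}_{\text{filler}},
\]
with $v$ the concatenation of the $l_{\eta}$ for $\gamma<\eta<\gamma+\omega+n$.

So we can pass from $w_{B}$ to $w_{B'}$ in two steps, each carried out in all gaps at once. First insert the phrase $qEv$ between $p$ and $q$. Then insert a copy of $p$ immediately before the final $q$. By (\ref{eq:filler}), proposition \ref{prop:insert} applies to the first step and lemma \ref{lem:small} to the second. Let $g'$ be the resulting natural map, restricted to the ordinals supported on the $p$'s and the letters $l_{\eta}$, $\eta\in B$. Then $g'$ is correct, $S\con\dom(g')$, and $g'\circ h_{B}\con h_{B'}$. The original $p$ has become a part of $l_{\gamma}$, and $\gamma\in B'$, so $\rng(g')\con\rng(h_{B'})$. Thus $(g')^{-1}\circ h_{B'}\in\HH$ extends $h_{B}$ and has $S$ in its range.
\end{proof}

\begin{thm}\label{thm:indisc}
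Let $M$ be as above.
\begin{enumerate}
\item If $\cf(\theta)>\omega$ then $\Ch_{\kappa_{\theta}}^{R}$ is an $\LL$-elementary submodel of $\Ch^{R}$.
\item For every $\LL$-formula $\varphi$ and every order type of a spaced set there is a statement $\Psi\in M$ such that, for all spaced $X$ of that order type,
\[
\Ch^{R}\vDash\varphi(\langle\kappa_{\eta}\mid\eta\in X\rangle)\iff M\vDash\text{``$\Psi$ is true''}.
\]
The same $\Psi$ works in every outer model of $\zfc$ in which $M$ is still closed under countable sequences.
\end{enumerate}
\end{thm}

\begin{proof}
1. Let $\theta<\theta'$ have uncountable cofinality, and consider countably many names of rank $<\kappa_{\theta}$. Their labels are represented by functions into $\kappa$, supported on the letters indexed by $B\cap\theta$, for some frame $B$ for $\theta$. Then $B'=(B\cap\theta)\cup\{\theta'\}$ is a frame for $\theta'$, and $w_{B'}=w_{B}$. The maps $h_{B}$ and $h_{B'}$ agree on these labels, and $h_{B}(\kappa_{\theta})=h_{B'}(\kappa_{\theta'})$. By proposition \ref{prop:frames}, the named sets satisfy the same formulas in $\Ch_{\kappa_{\theta}}^{R}$ and in $\Ch_{\kappa_{\theta'}}^{R}$. So these levels form an elementary chain. Every countable subset of $\Ch^{R}$ is included in one of them, so the union of their satisfaction relations is a satisfaction relation for $\Ch^{R}$.

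2. Enumerate $\{0\}\cup X$ as $\langle\eta_{\zeta}\mid\zeta\leq\beta\rangle$, and fix an injection $m:\beta+1\to\omega$ depending only on $\beta$. For any $\theta>\eta_{\beta}$ of uncountable cofinality,
\[
B=\{\eta_{\zeta}+i\mid\zeta\leq\beta,\ i\leq m(\zeta)\}\cup\{\theta\}
\]
is a frame. Since $n(\eta_{\zeta})=0$ for all $\zeta$, the word $w_{B}$ and the ordinals $h_{B}(\kappa_{\eta_{\zeta}})$ and $h_{B}(\kappa_{\theta})$ are computed in $M$ from $E$, $\vec{d}$ and $m$ alone. Let $\Psi$ be the image of $(\kappa_{\theta},\varphi,\langle\kappa_{\eta}\mid\eta\in X\rangle)$ under $h_{B}$, and use the first part and proposition \ref{prop:frames}.
\end{proof}

The ordinals $\kappa_{\eta}$ are not indiscernible for the functions which generate the other ordinals from them. To overcome this we use $\omega_{1}$ many models, each giving indiscernibles for the functions of the earlier ones. The common indiscernibles still generate all ordinals, by the argument Solovay used for the uniform indiscernibles.

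\begin{proof}[Proof of theorem \ref{thm:main}]
Work first in $W$. Choose $E$ and $\vec{d}$ as in section \ref{sec:changing}, and a large $\Theta$ with $V_{\Theta}\vDash\zfc^{*}$. By recursion on $\xi<\omega_{1}$, let $\M^{\xi}=(M^{\xi},\kappa^{\xi},E^{\xi},\vec{d}^{\,\xi})$ be the transitive collapse of an elementary submodel of $(V_{\Theta},\kappa,E,\vec{d})$ which has size $2^{\aleph_{0}}$, is closed under countable sequences, and includes the transitive closure of $\{\langle\M^{\zeta}\mid\zeta<\xi\rangle\}$. This sequence then belongs to $M^{\xi}$ and has rank $<\kappa^{\xi}$. Given a bijection between $M^{\xi}$ and $\RR$ in $W$, each countable sequence from $M^{\xi}$ is coded by a real. So $M^{\xi}$ is closed under countable sequences in $V$, and in every outer model with the same reals.

Let $\kappa_{\theta}^{\xi}$ and $M_{\theta}^{\xi}$ be defined from $\M^{\xi}$ as above, and set
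\[
I^{\xi}=\{\theta\mid\kappa_{\theta}^{\xi}=\theta\},\qquad I=\bigcap_{\xi<\omega_{1}}I^{\xi}.
\]
These classes are closed and unbounded. Let $\zeta<\xi$. The map $\theta\mapsto\kappa_{\theta}^{\zeta}$ is $\Delta_{1}$ in $\M^{\zeta}$, and $\kappa^{\xi}$ is a limit of its fixed points, being inaccessible in $M^{\xi}$. By \L o\'s's theorem so is every $\kappa_{\theta}^{\xi}$. Thus $I^{\xi}$ consists of limit points of $I^{\zeta}$. So for any $\alpha$, the least member of $I^{\xi}$ above $\alpha$ increases strictly with $\xi$. The supremum of these ordinals is the least member of $I$ above $\alpha$, which therefore has cofinality $\omega_{1}$.

A \emph{template} consists of some $\M^{\xi}$, an $n$-ary function $f\in M^{\xi}$ from its $V_{\kappa^{\xi}}$ into $\kappa^{\xi}$, positions $\rho_{1},\dots,\rho_{n}\leq\omega_{1}$, and points $a_{1},\dots,a_{n}\in M^{\xi}$. It defines a total function $t$, where $t(\eta_{1},\dots,\eta_{n})$ is the ordinal represented by $f$ and $\vec{a}$ at the coordinates $(\eta_{1},\rho_{1})<\dots<(\eta_{n},\rho_{n})$, and is $0$ if these data are not a representation. The value is the same in all $M_{\theta}^{\xi}$ with $\theta>\eta_{1},\dots,\eta_{n}$. Let $T$ be the closure of these functions and the projections under composition.

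(\ref{enu:gen}) If $\alpha\notin I$ then $\alpha<\kappa_{\alpha}^{\xi}$ for some $\xi$. So $\alpha$ is represented in $M_{\alpha}^{\xi}$ by a function into $\kappa^{\xi}$, that is, $\alpha=t(\vec{\eta})$ for a template function $t$ and ordinals $\vec{\eta}$ below $\alpha$. The first claim follows by induction on $\alpha$. For the second, every element of $\Ch$ has a name, and by induction on names it is $\LL$-definable in $\Ch$ from the labels of that name.

(\ref{enu:ind}) A formula involves only countably many templates. Let $A$ list them, let $t_{k}$ be their functions, and let $R$ consist of all tuples $(k,\vec{\eta},t_{k}(\vec{\eta}))$. The ordinal $t_{k}(\vec{\eta})$ is the rank of a given element in a well-founded relation built explicitly from $A$ and $\vec{\eta}$. So $R$ has a provably $\Delta_{1}$ definition from $A$, by a formula which depends neither on $A$ nor on $\zfc^{*}$. For large enough $\xi<\omega_{1}$ we have $A\in M^{\xi}$, with rank $<\kappa^{\xi}$. Since $\Ch$ is a definable inner model of $\Ch^{R}$, our formula translates into a formula over $\Ch^{R}$. Now apply theorem \ref{thm:indisc} to $\M^{\xi}$, noting that $\kappa_{\eta}^{\xi}=\eta$ for $\eta\in I$.

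(\ref{enu:outer}) The definitions of $I$ and $T$ from $\langle\M^{\xi}\mid\xi<\omega_{1}\rangle$ are absolute. So the same proof works in $V'$, with the same statements $\Psi$.

(\ref{enu:inner}) Take $R=\varnothing$ and $\alpha=\kappa_{\omega_{1}}^{0}$. The word $w_{\omega_{1}}$ of $\M^{0}$ belongs to $M^{0}$, so $\alpha\in M^{0}$, and $\Ch_{\alpha}$ is the same in $M^{0}$, $W$ and $V$. Apply theorem \ref{thm:indisc} in $W$ and in $V$. The power set of the reals of either Chang model is a definable element of it, so it is the one computed in $\Ch_{\alpha}$.
\end{proof}

\section{\label{sec:woodin}A proper class of Woodin cardinals}

By theorem \ref{thm:main}(\ref{enu:inner}), a mouse over the reals with a Woodin cardinal computes the theory of $\Ch$. This gives:

\begin{thm}\label{thm:woodin}
Suppose there is a proper class of Woodin cardinals. Then every set of reals in $\Ch$ is universally Baire, $\Ch\vDash\mathrm{AD}$, and set forcing does not change the theory of $\Ch$ with real parameters from $V$.
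\end{thm}

Mitchell remarks in \cite[section 1.1]{Mitchell} that Woodin's argument for $L(\RR)$ makes the theory of his sharp stable under this hypothesis, and our proof follows that suggestion. It does not need the optimal length. We include it because later work still uses stronger assumptions: a hod pair with a Woodin limit of Woodin cardinals for determinacy in \cite{GS}, and a proper class of Woodin limits of Woodin cardinals for generic absoluteness in \cite{MV}. We use two groups of standard facts, both under the hypothesis of the theorem.

\begin{fact}[cf.\ \cite{SteelPW,SteelKR,AM}]\label{fact:mice}
The mouse $M_{1}^{\sharp}(\sigma)$ exists for every set of reals $\sigma$.
\begin{enumerate}
\item Every element of $M_{1}^{\sharp}(\RR)$ is definable in it from a real, and every countable $Y\prec M_{1}^{\sharp}(\RR)$ collapses to $M_{1}^{\sharp}(Y\cap\RR)$.
\item For countable $\sigma$, the relation $M_{1}^{\sharp}(\sigma)\vDash\varphi(x)$ is projective in the codes.
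\item The inner model $M_{1}(\RR)$ has the same sets of reals as $M_{1}^{\sharp}(\RR)$, and its theory with real parameters is read off uniformly from that of $M_{1}^{\sharp}(\RR)$. After adding a Cohen subset of $\omega_{1}$ it satisfies $\zfc$ and has a Woodin cardinal.
\end{enumerate}
\end{fact}

\begin{fact}[Martin, Steel, Woodin, cf.\ \cite{Larson,SteelDM}]\label{fact:tower}
Universally Baire sets are determined, and projective statements are absolute to set generic extensions. If $\delta$ is Woodin, a generic $H$ for the stationary tower $\mathbb{Q}_{<\delta}$ gives an elementary $j:V\to N$ with $j(\omega_{1})=\delta$ and $N$ closed under countable sequences in $V[H]$.
\begin{enumerate}
\item Let $\lambda<\delta$ be the supremum of $\omega$ Woodin cardinals. For suitable $H$ there is $Y\prec N$, including the range of $j$, whose reals are the reals $\RR^{*}$ of a symmetric extension of $V$ by $\col(\omega,{<}\lambda)$.
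\item (Tree production) Suppose a parameter-free property of reals is absolute between each set generic extension and its further set generic extensions, and also between $N$ and $V[H]$ for all such $\delta$ and $H$. Then it defines a universally Baire set.
\end{enumerate}
\end{fact}

\begin{proof}[Proof of theorem \ref{thm:woodin}]
Let $\Th=\{(\varphi,x)\mid x\in\RR,\ M_{1}^{\sharp}(\RR)\vDash\varphi(x)\}$. We first give the folklore argument that $\Th$ is generically absolute and universally Baire.

Take $\lambda$, $j$ and $Y$ as in fact \ref{fact:tower}(1). The set $\RR^{*}$ is countable in $N$, and by fact \ref{fact:mice}(1) in $N$, $Y\cap j(M_{1}^{\sharp}(\RR))$ collapses to $M_{1}^{\sharp}(\RR^{*})$. So $(\varphi,x)\in\Th$ iff $M_{1}^{\sharp}(\RR^{*})\vDash\varphi(x)$ holds in $N$. By fact \ref{fact:mice}(2), projective absoluteness and homogeneity, this is equivalent to
\[
\col(\omega,{<}\lambda)\times\col(\omega,\lambda)\Vdash\text{``}M_{1}^{\sharp}(\dot{\RR}^{*})\vDash\varphi(x)\text{''},
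\]
where $\dot{\RR}^{*}$ names the symmetric reals of the first factor. The same equivalence holds after any forcing of size $<\lambda$, and such a forcing is absorbed by the first factor. Since $\lambda$ can be arbitrarily large, membership in $\Th$ is absolute to set generic extensions. The argument applies in each of these extensions as well.

By fact \ref{fact:mice}(1), for club many countable $\sigma\con\RR$ the projective statement $M_{1}^{\sharp}(\sigma)\vDash\varphi(x)$ has the same truth value as $(\varphi,x)\in\Th$. A club of countable sets of reals in $N$ is still a club in $V[H]$, so $\Th^{N}=\Th^{V[H]}$. By tree production, $\Th$ is universally Baire.

Now add a Cohen subset $G$ of $\omega_{1}$ to $V$. This does not change $\Ch$. In $V[G]$, theorem \ref{thm:main} applies to $W=M_{1}(\RR)[G]$, since below a Woodin cardinal there is a $\kappa$ which is $(\kappa+\omega+1)$-strong. By homogeneity, $\Ch\vDash\varphi(x)$ iff it is forced over $M_{1}(\RR)$ that the Chang model satisfies $\varphi(x)$. This is read off uniformly from $\Th$, so it is unchanged by set forcing. Every set of reals in $\Ch$ lies in both $W$ and $V$, hence in $M_{1}(\RR)$. It is therefore a section of $\Th$, so it is universally Baire and determined. Strategies are reals, so $\Ch\vDash\mathrm{AD}$.
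\end{proof}

\section{Conclusion and open questions}

Together with Mitchell's lower bound, our results give the following picture:
\begin{enumerate}
\item A sharp for $\Ch$, even for restricted formulas, requires a mouse over the reals with an extender of length $\kappa^{+\omega+1}$.
\item A $(\kappa+\omega+1)$-strong cardinal, in an inner model of $\zfc$ with all the reals, gives a sharp for all formulas. No extension with the same reals can then change the theory of $\Ch$, or of the finite iterates of $C^{*}$ and $C^{2}(\omega)$.
\item A proper class of Woodin cardinals makes all these theories invariant under set forcing, and implies $\Ch\vDash\mathrm{AD}$.
\end{enumerate}

The extenders in (1) and (2) have the same length, but in (1) the extender may be only the top predicate of the mouse. We used that $E$ is an element of the model when we took hulls in lemma \ref{lem:count}. So the following remains open:

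\begin{question}
Which is the least mouse with an extender of length $\kappa^{+\omega+1}$ that gives a sharp for $\Ch$? Is it enough that this length has uncountable cofinality?
\end{question}

An answer would bear on Mitchell's conjecture \cite{Mitchell} that the core model over the reals of $\Ch$ is obtained by iterating that mouse. By (3), a proper class of Woodin cardinals also suffices to make the answer to the next question, raised for $C^{2}(\omega)$ in \cite{MV}, immune to set forcing.

\begin{question}
Assume a proper class of Woodin cardinals. Does the Continuum Hypothesis hold in $C^{2}(\omega)$, or in $\mathrm{HOD}^{\Ch}$?
\end{question}

\end{document}
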